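\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand\scri{\mathcal{I}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cR{{\mathcal R}}
\newcommand\cN{{\mathcal N}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}

\begin{document}

\title{What does Birkhoff's theorem tell us globally?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkhoff's theorem determines the local geometry of a locally spherically symmetric vacuum spacetime, but not its global structure. We find which global structures are possible when the Weyl tensor is nonzero and there is a complete Cauchy surface. The cosmological constant $\Lambda$ is arbitrary and no action of the rotation group is assumed. If $\Lambda\le 0$, or the Cauchy surface is compact, or its data are locally spherically symmetric, we prove that the spacetime is a quotient of a domain in the maximal analytic extension, and that exactly seven spatial topologies occur. We list the maximal developments up to isometry, both for compact Cauchy surfaces and for symmetric data. In contrast, for $\Lambda>0$ and any mass, every noncompact 3-manifold is a complete Cauchy surface of a locally Schwarzschild-de Sitter spacetime. Finally, we use the classification to exhibit explicit vacuum data on $S^1\times S^2$ with $\Lambda>0$ whose maximal development is geodesically complete and contains no compact spacelike hypersurface of constant mean curvature.
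\end{abstract}
\maketitle

\section{Introduction}

Birkhoff's theorem \cite{Birkhoff,Jebsen,Eiesland} is the basic uniqueness result for spherical gravitational fields. In the form proved in \cite{SWproof}, it states that a locally spherically symmetric solution of $R_{ab}=\Lambda g_{ab}$ is locally isometric either to Nariai spacetime or to a Kottler spacetime, that is, a member of the Schwarzschild(-anti)-de Sitter family, with some mass $M$.

Both the hypothesis and the conclusion are local. Schleich and Witt \cite{SW} showed how much room this leaves. They constructed complete initial data of nonzero mass on seven different 3-manifolds, with developments that need be neither asymptotically flat nor anywhere static. They did not ask whether their list is exhaustive. The strongest global result known to us is the recent one of Tuukkanen \cite{Tuukkanen}: a simply connected, globally hyperbolic, Ricci flat spacetime with an isometric \emph{action} of $SO(3)$ is an open subset of a Schwarzschild spacetime. He also describes multiply connected solutions in terms of gluings and quotients, and remarks that $\Lambda$ can be included. From Killing fields alone he obtains the local statement, and he leaves an explicit classification for $M\neq0$ to future work.

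Here we treat the global problem under the local hypothesis, for all $\Lambda$, when the Weyl tensor is nonzero. Our one global assumption is that made in \cite{SW}, namely that there is a complete Cauchy surface. This surface need not be symmetric, and the orbits of the local symmetries are not assumed to close up into spheres. Whether they must do so turns out to depend on the sign of $\Lambda$.

In Section \ref{sec:data}, we prove a global Birkhoff theorem (Theorem \ref{global}) which applies if $\Lambda\le0$, if the Cauchy surface is compact, or if its data are locally spherically symmetric. In Section \ref{sec:class}, we find all possible identification groups, and classify the maximal developments of compact data and of complete symmetric data (Theorems \ref{groups}--\ref{open}). In Section \ref{sec:top}, we show that the global theorem fails for noncompact, nonsymmetric slices with $\Lambda>0$. We then determine, for Nariai spacetime and for every $\Lambda$ and $M\ne0$, exactly which 3-manifolds are complete Cauchy surfaces (Theorems \ref{flexible} and \ref{topology}). In Section \ref{sec:cmc}, we apply the classification to the existence of constant mean curvature slices (Theorem \ref{cmc}).

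Several of our ingredients have precedents. The use of a developing map, and of completeness to lift paths along a timelike direction, is adapted from the work of Mess, Scannell and Barbot \cite{Mess,Scannell,Barbot} on spacetimes of constant curvature. That is the case $M=0$, which we do not classify. Tuukkanen also uses a developing map. His embedding theorem needs no completeness and includes $M=0$, so it is not contained in ours; without a group action, however, completeness cannot be omitted (Example \ref{unrolled}). Some entries of our list which are absent from \cite{SW} are known individually. Schwarzschild cosmologies twisted by a rotation appear in \cite{CR}, and Schwarzschild-de Sitter cosmologies twisted by a time translation in \cite{BH}. Quotients of two dimensional metrics with a Killing field are studied in \cite{KS3}, and those of two dimensional de Sitter spacetime in \cite{Mess,AHJ,HM}. Section \ref{sec:top} extends to nonzero mass a phenomenon found for de Sitter spacetime by Morrow-Jones and Witt \cite{MW}, which Bengtsson and Holst \cite{BHolst} traced to the spacelike character of $\scri$.

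\section{Initial Data for Locally Spherically Symmetric Spacetimes}\label{sec:data}

Manifolds are smooth and connected, spacetimes are time oriented, Cauchy surfaces are smooth and spacelike, and vacuum means $R_{ab}=\Lambda g_{ab}$. A vacuum initial data set $(\Sigma,h,K)$ is complete if $h$ is. It has a maximal development, into which every other globally hyperbolic vacuum development embeds \cite{CBG,Ringstrom}. As in \cite{SWproof,SW}, a metric or a data set is locally spherically symmetric if each point has a neighborhood on which it is invariant under a copy of $\mathfrak{so}(3)$ with spacelike two dimensional orbits. For an acausal hypersurface $S$, we write $D(S)$ for the set of points through which every inextendible causal curve meets $S$.

The local geometries with nonzero Weyl tensor allowed by Birkhoff's theorem are those of the following \emph{models}:
\begin{equation}
X=Q\times S^2,\qquad g=g_Q+r^2d\Omega^2 .
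\end{equation}
For the Kottler models, $Q$ is the usual simply connected maximal analytic extension \cite{Walker,LR,KS2} of
\begin{equation}
g_Q=-f\,dt^2+\frac{dr^2}{f},\qquad f=1-\frac{2M}{r}-\frac{\Lambda}{3}r^2,\qquad M\ne0 .
\end{equation}
The components of $\{f\neq0\}$ are called blocks, and a block is static if $f>0$ on it. There are six cases.
\begin{itemize}
\item[(a)] $\Lambda\le0$, $M<0$: $Q$ is one static block.
\item[(b)] $\Lambda\le0$, $M>0$: $Q$ is one Kruskal chart, centered on the black hole horizon.
\item[(c)] $\Lambda>0$, $M<0$: $Q$ is one Kruskal chart, centered on the cosmological horizon.
\item[(d)] $\Lambda>0$, $0<3M\sqrt\Lambda<1$: $Q$ is an infinite chain of Kruskal charts, centered alternately on black hole and cosmological horizons. Consecutive charts share a static block.
\item[(e)] $\Lambda>0$, $3M\sqrt\Lambda=1$: $Q$ is an infinite chain of nonstatic blocks, alternately with $r<3M$ and $r>3M$. Consecutive blocks are joined along a degenerate horizon.
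\item[(f)] $\Lambda>0$, $3M\sqrt\Lambda>1$: $Q$ is one nonstatic block.
\end{itemize}
In cases (e) and (f) no isometry reverses time, and we allow both time orientations. For the Nariai model, $\Lambda>0$, $r=\Lambda^{-1/2}$, and $Q$ is the universal cover of two dimensional de Sitter spacetime,
\begin{equation}\label{nariai}
Q=\{(u,v)\in\RR^2: 0<u-v<\pi\},\qquad g_Q=\frac{4\,du\,dv}{\Lambda\sin^2(u-v)} .
\end{equation}

We need three standard properties of the models, which are justified in the Appendix.
\begin{itemize}
\item[(P1)] The Penrose diagram provides continuous coordinates $(u,v)$ identifying $Q$ with a simply connected open subset of $\RR^2$. Each level set of $u$ or $v$ is a single null geodesic. Both coordinates increase strictly along a spacelike curve directed to the right. Along a future directed causal curve, $u$ is nonincreasing and $v$ is nondecreasing.
\item[(P2)] Every isometry between connected open subsets of $X$ extends uniquely to an isometry $(\varphi,A)$ of $X$, where $\varphi$ is an isometry of $Q$ preserving $r$ and $A\in O(3)$. The local geometry determines $r$, $\Lambda$ and $M$, and distinguishes Kottler from Nariai.
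\item[(P3)] A causal geodesic of $X$ defined on $[0,b)$, $b<\infty$, along which $r$ is bounded away from zero, extends beyond $b$.
\end{itemize}
Let $G$ be the group of isometries of $Q$ which preserve $r$ and the time orientation, and let $G^+$ be the subgroup which also preserves left and right. An element $\varphi\in G^+$ acts on the range of $u$, and on that of $v$, by an increasing homeomorphism, which we also call $\varphi$.

\begin{defn}
A vacuum initial data set $(\Sigma,h,K)$ is modelled on $X$ if a neighborhood of $\Sigma$ in its development is locally isometric to $X$.
\end{defn}

By Birkhoff's theorem, every Cauchy surface of a locally spherically symmetric vacuum spacetime with nonzero Weyl tensor is modelled on some $X$. So is every locally spherically symmetric data set whose development has nonzero Weyl tensor, because local symmetries of the data extend to the development \cite[Theorem 1]{SW}. By (P2), $r$ is a well defined function on $\Sigma$.

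We can now state the global form of Birkhoff's theorem.

\begin{thm}\label{global}
Let $(\Sigma,h,K)$ be complete and modelled on $X$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\Lambda\le0$;
\item[(ii)] $r$ is bounded on $\Sigma$, as it is if $\Sigma$ is compact or $X$ is Nariai spacetime;
\item[(iii)] the data are locally spherically symmetric.
\end{itemize}
Then the universal cover of $\Sigma$ embeds, with its data, as a closed acausal hypersurface $S\subset X$. The projection $S\to S^2$ is a trivial bundle with fiber $\RR$. The deck transformations are the restrictions of a subgroup $\Gamma\subset G\times O(3)$, and the maximal development of $\Sigma$ is $D(S)/\Gamma$.
\end{thm}

\begin{proof}
By (P2), local isometries to $X$ can be continued along paths in a tubular neighborhood of $\Sigma$. The monodromy argument gives a local isometry, the developing map, from the universal cover of this neighborhood to $X$. We may assume that it preserves time orientation. It is equivariant under a homomorphism $\pi_1(\Sigma)\to G\times O(3)$, whose image we call $\Gamma$. Its restriction to the complete manifold $\tilde\Sigma$ is a spacelike isometric immersion
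\begin{equation*}
\iota=(q,\omega):\tilde\Sigma\to Q\times S^2 .
\end{equation*}

\emph{Step 1: the spheres close up.} Choose a smooth timelike vector field $T$ on $Q$. In case (i), $f>0$ for large $r$, so we can take $T$ proportional to $\partial_t$ for $r\geq r_1$, for some $r_1$. Then $r$ is bounded above on each integral curve of $T$.

As $T$ is transverse to $\tilde\Sigma$, for each $w$ tangent to $S^2$ there is a unique number $a$ such that $w+aT$ is tangent to $\tilde\Sigma$. Hence $\omega$ is a submersion and $w\mapsto w+aT$ is a connection for it. The lifted vector is spacelike and $T$ is orthogonal to $w$, so
\begin{equation}\label{lift}
|w+aT|_h\le r|w|,\qquad |a|\sqrt{-g(T,T)}\le r|w| ,
\end{equation}
where $|w|$ is the length on the unit sphere. Along the horizontal lift of a path in $S^2$, the point $q$ stays on one integral curve of $T$. Therefore $r$ is bounded along the lift in case (i), as it plainly is in case (ii).

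In case (iii), the local symmetries of the data extend to Killing fields tangent to $\tilde\Sigma$. By (P2), these lie in the Lie algebra of $G\times O(3)$. The Lie algebra of $G$ is $\RR$ or $\mathfrak{sl}(2,\RR)$, and every homomorphism from $\mathfrak{so}(3)$ to either is zero. So these fields generate the rotations of $S^2$. It follows that $a=0$ and that $r$ is constant along lifts.

In all three cases, (\ref{lift}) shows that the lift of a path of finite length has finite length for as long as it exists. By completeness, it exists over the whole path. The connection is flat, since its horizontal planes are tangent to the intersections of $\tilde\Sigma$ with the hypersurfaces (integral curve of $T$)$\times S^2$. As $S^2$ is simply connected, parallel transport identifies $\tilde\Sigma$ with the product of a fiber and $S^2$. The fiber is then a connected, simply connected 1-manifold. Thus
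\begin{equation*}
\tilde\Sigma=\RR\times S^2,\qquad \iota(s,\omega)=(q(s,\omega),\omega),
\end{equation*}
with $s$ constant along horizontal lifts. Each curve $s\mapsto q(s,\omega)$ is spacelike in $Q$, and we orient $s$ to the right.

\emph{Step 2: $\iota$ is a closed acausal embedding.} By (P1), $u(q(s,\omega))$ increases strictly with $s$, so $\iota$ is injective. If it were not proper, there would be a sequence with, say, $s_j\to+\infty$ and $\iota(s_j,\omega_j)\to(q_*,\omega_*)$. Transport $(s_j,\omega_j)$ along the short arc from $\omega_j$ to $\omega_*$. The second bound in (\ref{lift}), applied on a compact neighborhood of $q_*$, gives $q(s_j,\omega_*)\to q_*$. Since $u$ and $v$ are monotone, $q(s,\omega_*)\to q_*$ as $s\to\infty$. In smooth null coordinates $(U,V)$ near $q_*$, the length of the tail of this curve is at most
\begin{equation*}
C\int\sqrt{U'V'}\,ds\le \frac C2\int (U'+V')\,ds<\infty .
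\end{equation*}
This is also the length of the divergent curve $s\mapsto(s,\omega_*)$ in $\tilde\Sigma$, contradicting completeness.

Hence $S=\iota(\tilde\Sigma)$ is closed, and $\pi_1(\Sigma)\to\Gamma$ is an isomorphism. A closed connected spacelike hypersurface in a simply connected spacetime is acausal, and $D(S)$ is then open and globally hyperbolic with Cauchy surface $S$ \cite[Ch.~14]{ONeill}.

\emph{Step 3: $D=D(S)$ is the maximal development of $S$.} Regard $D$ also as an open subset of that maximal development, $\cN$. Since $S$ is a Cauchy surface of both, a past directed causal curve in $\cN$ which starts in $D\cap I^+(S)$ stays in $D$ until it meets $S$. Moreover, $r$ is bounded away from zero on the intersection of $D$ with any compact subset of $\cN$. Indeed, either $r$ is constant or the Kretschmann scalar is $48M^2r^{-6}+8\Lambda^2/3$.

Suppose that $D$ has a boundary point $p$ in $\cN$, say in $I^+(S)$. Let $\alpha(\tau)$ be a past directed timelike geodesic with $\alpha(0)=p$. For small $\tau>0$, the point $\alpha(\tau)$ lies in $I^+(S)$ and in the past of a point of $D$, so it lies in $D$. By (P3), viewed in $X$, $\alpha$ extends through $\tau=0$ at some point $x$. This point is not in $D$, for otherwise it would equal $p$. So $x$ lies on the future Cauchy horizon of $S$ in $X$. As $S$ is a closed acausal hypersurface, a past inextendible null geodesic $\lambda:[0,b)\to X$ starts at $x$ and never meets $S$ \cite[Ch.~14]{ONeill}.

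Parallel transport $\lambda'(0)$ along $\alpha$, and let $\lambda_\tau$ be the resulting null geodesic from $\alpha(\tau)$. In $\cN$, the initial velocities converge as $\tau\to0$ to a null vector at $p$. The geodesic of this vector meets $S$ transversally at a point $y$, at a parameter value $a_0$. Therefore $\lambda_\tau$ meets $S$ at parameters $a_\tau\to a_0$, with $\lambda_\tau(a_\tau)\to y$. The segments $\lambda_\tau([0,a_\tau])$ lie in $D$ and in a fixed compact subset of $\cN$, so $r\ge r_0>0$ on all of them. By continuous dependence of geodesics in $X$, $r\geq r_0$ along $\lambda$ on $[0,\min(a_0,b))$. Now (P3) gives $b>a_0$, and then $\lambda(a_0)=y\in S$. This contradiction shows that $D=\cN$.

\emph{Step 4: the quotient.} The group $\Gamma$ acts freely and properly discontinuously on $S$. It acts properly discontinuously on $D$, since the causal future and past of a compact subset of $D$ meet $S$ in a compact set. The stabilizer of a point of $D$ is therefore finite. By averaging, it fixes a timelike vector, hence a timelike geodesic, hence a point of $S$; so it is trivial. Thus $D/\Gamma$ is a globally hyperbolic development of $\Sigma$.

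The universal cover of any other development of $\Sigma$ is a development of $S$, so it embeds in $D$ by Step 3. The embedding is equivariant, as it is determined by its restriction to $S$. Hence $D/\Gamma$ is maximal.
\end{proof}

\section{Classification of the maximal developments}\label{sec:class}

We now make Theorem \ref{global} explicit. We first determine the groups $\Gamma$, and then the domains $D(S)$ in the closed and open cases. Spacetimes are classified up to isometries which preserve time orientation.

We will use the following description of domains of dependence. If $c$ is an inextendible spacelike curve in $Q$, then
\begin{equation}\label{Dc}
D(c\times S^2)=D(c)\times S^2,\qquad D(c)=Q\cap\big(u(c)\times v(c)\big).
\end{equation}
For the first equality, note that a causal curve in $X$ projects to a causal curve in $Q$. If the projection has an endpoint, the angular motion has finite length, so the curve itself has one. For the second, both null lines through a point of $D(c)$ must meet $c$. Conversely, if they do, they bound with $c$ a compact triangle in the simply connected surface $Q$. A causal curve entering it from the vertex can leave only through $c$.

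\subsection{The identification groups}

Write $P=-1\in O(3)$ for the antipodal map, and call an involution in $G\setminus G^+$ a \emph{reflection}.

\begin{thm}\label{groups}
In Theorem \ref{global}, if $\Sigma$ is noncompact then $\Gamma$ is one of
\begin{equation}\label{finite}
\{1\},\qquad \langle(1,P)\rangle,\qquad\langle(\rho,P)\rangle ,
\end{equation}
and $\Sigma$ is $\RR\times S^2$, $\RR\times\RR P^2$ or $\RR P^3-\{p\}$ respectively. If $\Sigma$ is compact then $\Gamma$ is one of
\begin{equation}\label{infinite}
\langle(\varphi,A)\rangle,\ A\in O(3);\qquad \langle(\varphi,A),(1,P)\rangle,\ A\in SO(3);\qquad \langle(\rho,P),(\varphi\rho,P)\rangle .
\end{equation}
Here $\varphi\in G^+$ has infinite order, and $\rho$ and $\varphi\rho$ are reflections.
\end{thm}

\begin{proof}
The group $\Gamma$ permutes the fibers, and hence the sections, of $S\to S^2$. Let $\Gamma^+$ consist of the elements with first component in $G^+$. Fix a section $S_0$, and let $V(S')$ be the signed volume between $S_0$ and a section $S'$, positive to the right. Then $V(\gamma S')=\pm V(S')+V(\gamma S_0)$, with the upper sign exactly for $\gamma\in\Gamma^+$. This defines a homomorphism $\chi$ from $\Gamma$ to the isometry group of $\RR$.

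If $\Gamma$ is finite, $\Sigma$ is noncompact. If it is infinite, then by proper discontinuity some $\gamma\in\Gamma^+$ moves $S_0$ off itself. The translates under $\langle\gamma\rangle$ of the compact slab between $S_0$ and $\gamma S_0$ are locally finite, so their union is open and closed, and equals $S$. Hence $\Sigma$ is compact, $\langle\gamma\rangle$ has finite index, and $\chi(\gamma)$ is a nonzero translation. In either case $\chi$ has finite kernel and discrete image. The image is therefore trivial, $\ZZ_2$, $\ZZ$ or infinite dihedral.

If $(\varphi,A)\in\ker\chi$, then $\varphi$ acts on the ranges of $u$ and $v$ by increasing homeomorphisms of finite order, so $\varphi=1$. An element $(1,A)\in\Gamma$ fixes the fiber over any fixed point of $A$ pointwise. As $\Gamma$ acts freely and $A^2\in SO(3)$ has a fixed point, $A^2=1$, and then $A=1$ or $A=P$. Thus $\ker\chi$ is the set of elements with $\varphi=1$, and it is trivial or $\langle(1,P)\rangle$.

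Next let $\gamma=(\rho,A)\in\Gamma\setminus\Gamma^+$. If $A$ had a fixed point, $\gamma$ would reverse the fiber over it and so would fix a point of $S$. Hence $A$ has none, and $\det A=-1$. This cannot hold for both $A$ and $PA$, so $(1,P)\notin\Gamma$. Then $\chi$ is injective and $\gamma^2=1$, whence $\rho$ is a reflection and $A=P$.

These facts give (\ref{finite}) and (\ref{infinite}). For the last two groups in (\ref{finite}), $\Sigma$ is a line bundle over $\RR P^2$. It is trivial when the generator preserves the orientation of the fibers. Otherwise it is the nontrivial one, whose total space is $\RR P^3-\{p\}$.
\end{proof}

\subsection{The closed case}

Here we need the structure of $G$; see the Appendix. For the Kottler models, $G^+$ contains the flow $\tau_\beta$ of the Killing field $\partial_t$. This is all of $G^+$ except in cases (d) and (e). There $G^+\cong\RR\times\ZZ$, and we fix a shift $\sigma$ of the chain by one period to the right. In case (d) we take $\sigma$ to preserve a time symmetric slice.

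For the Nariai model, $G^+$ is the universal cover of $PSL(2,\RR)$. It acts on the real line by lifting the M\"obius transformations of $\tan u$, and acts in the same way on $v$. Let $\mathsf e_\theta$ be the translation $u\mapsto u+\theta$, so that $\mathsf z=\mathsf e_\pi$ generates the center. Let $\mathsf b_\ell$ and $\mathsf p$ be the lifts with fixed points of $\tan u\mapsto e^\ell\tan u$ and $\tan u\mapsto\tan u+1$. Each element of $G^+$ is conjugate to exactly one of $\mathsf e_\theta$, $\mathsf z^n\mathsf b_\ell$ and $\mathsf z^n\mathsf p^{\pm1}$, where $\theta\in\RR$, $n\in\ZZ$ and $\ell>0$. The reflections are the maps $(u,v)\mapsto(\mu(v),\mu(u))$ with $\mu$ a decreasing, involutive lift of a M\"obius transformation. The map $(u,v)\mapsto(v+\pi,u)$ reverses time and commutes with $G^+$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lllll}
Type & Model & Region $\cR\subset Q$ & $\varphi$ & $\nu$\\ \hline
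I & (b)--(f) & a nonstatic block & shift of $t$ by $\beta>0$, to the right & 1\\
II & (d), (e) & $Q$ & $\sigma^n\tau_\beta$, \ $n\ge1$, $\beta\in\RR$ & 1 or 2\\
III & Nariai & $0<v<u<\pi/2$, or its time reverse & $\mathsf b_\ell$, \ $\ell>0$ & 1\\
IV & Nariai & $-\pi/2<v<u<\pi/2$, or its time reverse & $\mathsf p$ & 1\\
V & Nariai & $Q$ & $\mathsf e_\theta$, \ $\theta>0$ & 1\\
VI & Nariai & $Q$ & $\mathsf z^n\mathsf b_\ell$ or $\mathsf z^n\mathsf p^{\pm1}$, \ $n\ge1$, $\ell>0$ & 1 or 2
\end{tabular}
\end{ruledtabular}
\caption{The pairs $(\cR,\varphi)$. In type I there is one block for each maximal interval on which $f<0$ and each choice of whether $r$ increases or decreases to the future. In types II and VI, $\nu=1$ for odd $n$ and $\nu=2$ for even $n$.}
\label{tab}
\end{table}

\begin{thm}\label{closed}
The maximal developments of compact initial data sets modelled on some $X$ are exactly the spacetimes $(\cR\times S^2)/\Gamma$ with $(\cR,\varphi)$ in Table \ref{tab} and $\Gamma$ a group (\ref{infinite}) preserving $\cR\times S^2$. Different pairs $(\cR,\varphi)$ give nonisometric spacetimes. For each pair, the isometry classes are as follows.
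\begin{itemize}
\item On each of $S^1\times S^2$, $S^1\tilde\times S^2$ and $S^1\times\RR P^2$ there is one for each angle in $[0,\pi]$, the rotation angle of $(\det A)A$.
\item On $\RR P^3\#\RR P^3$ there are $\nu$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: locating $S$.} Let $\gamma=(\varphi,A)\in\Gamma^+$ be such that $\chi(\gamma)$ is the smallest translation to the right. We claim that
\begin{equation}\label{right}
\varphi(u)>u\ \text{ on } u(S),\qquad \varphi(v)>v\ \text{ on } v(S).
\end{equation}
Fix a point $(s,\omega)$ of $S$. Choose $k_j\to\infty$ with $A^{k_j}\to1$, which is possible as $O(3)$ is compact. Then $\gamma^{k_j}(s,\omega)=(s_j,\omega_j)$ with $\omega_j\to\omega$. Also $s_j\to+\infty$, because the images of a section leave every compact set and their signed volumes tend to $+\infty$. For large $j$,
\begin{equation*}
\varphi^{k_j}(u(s,\omega))=u(s_j,\omega_j)>u(s+1,\omega_j)>u(s,\omega).
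\end{equation*}
Since $\varphi$ is increasing, this forces $\varphi(u(s,\omega))>u(s,\omega)$. The same argument applies to $v$.

Suppose that $X$ is a Kottler model. If $\varphi=\tau_\beta$, it fixes the value of $u$ or $v$ on each horizon. By (\ref{right}), $S$ then projects into a single block. This block is nonstatic, since in a static block $\tau_\beta$ moves $u$ and $v$ in opposite senses. This is type I. Otherwise $\varphi=\sigma^n\tau_\beta$ with $n\neq0$, and $n\ge1$ by (\ref{right}). This is type II.

Suppose that $X$ is Nariai spacetime. If $\varphi$ has no fixed point on the line, (\ref{right}) shows that it is conjugate to an element of type V or VI. If it has one, it is conjugate to $\mathsf b_\ell$ or $\mathsf p$. The components of the set where these move points to the right are $J+k\pi$, with $J=(0,\pi/2)$ and $J=(-\pi/2,\pi/2)$ respectively. After applying a power of $\mathsf z$ we have $v(S)\subset J$ and $u(S)\subset J+k\pi$, and (\ref{nariai}) requires $k=0$ or $1$. These are types III and IV. In every case, then, $S\subset\cR\times S^2$ for a pair in the table, and $\Gamma$ preserves $\cR\times S^2$.

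\emph{Step 2: the reflections.} Let $Z$ be the group of elements of $G^+$ which preserve $\cR$ and commute with $\varphi$. Set aside for a moment the central elements $\varphi=\mathsf z^n$. Then $Z\cong\RR$ in types I, III, IV and V. In types II and VI, $Z\cong\RR\times\ZZ$ and the second component of $\varphi$ is $n$.

There is a reflection $\rho_0$ which preserves $\cR$ and conjugates each element of $Z$ to its inverse. For the Kottler models, take $t\mapsto-t$ in a nonstatic block, namely $\cR$ in type I. For Nariai spacetime, take $\mu(u)=\pi/2-u$ if $\varphi$ involves $\mathsf b_\ell$, and $\mu(u)=-u$ otherwise. The reflections which preserve $\cR$ and invert $\varphi$ are then exactly the $\zeta\rho_0$ with $\zeta\in Z$. If $\varphi$ is central, every reflection inverts it. All reflections are conjugate under $G^+$ in this case, since $G^+$ is transitive on timelike geodesics.

\emph{Step 3: a symmetric Cauchy surface.} Let $\rho$ be a reflection which preserves $\cR$ and inverts $\varphi$. We construct a spacelike curve $c$, invariant under $\varphi$ and $\rho$, with $D(c)=\cR$. In types I, III and IV, take a level curve of $r$, $\tan u/\tan v$ and $\tan u-\tan v$ respectively.

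In the other types, $\cR=Q$ is globally hyperbolic. Each of $\rho$ and $\varphi\rho$ fixes an inextendible timelike geodesic, and these two axes are disjoint because $\varphi$ has no fixed point. Join them by an arc of a spacelike Cauchy curve. Bend the arc so that near each end it is a geodesic orthogonal to the axis. Its images under $\langle\rho,\varphi\rho\rangle$ fit together into a smooth spacelike curve $c$. As $\varphi$ fixes no value of $u$ or $v$, the curve $c$ meets every null line, and $D(c)=Q$ by (\ref{Dc}).

Each group (\ref{infinite}) thus acts freely, properly discontinuously and cocompactly on some $c\times S^2$. By Theorem \ref{global}, $(\cR\times S^2)/\Gamma$ is the maximal development of $(c\times S^2)/\Gamma$. This manifold is the mapping torus of $A$, $S^1\times\RR P^2$ or $\RR P^3\#\RR P^3$ for the three groups respectively. The mapping torus is $S^1\times S^2$ if $\det A=1$ and $S^1\tilde\times S^2$ otherwise. So every spacetime in the list occurs.

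Conversely, let $S$ be as in Step 1. Then $S\subset D(c\times S^2)$, so $D(S)\subset\cR\times S^2$. A compact acausal spacelike hypersurface in a globally hyperbolic spacetime is a Cauchy surface \cite{BILY}. Applying this to $S/\Gamma$ in $(\cR\times S^2)/\Gamma$ gives $D(S)=\cR\times S^2$.

\emph{Step 4: isometries.} By (P2), two of these spacetimes are isometric if and only if some $(\xi,B)\in G\times O(3)$ carries one region and group to the other. We may assume that $\xi\in G^+$. Indeed, the third group in (\ref{infinite}) is normalized by $(\rho,P)$, and the first two by $(\rho_0,B_0)$, where $B_0AB_0^{-1}=A^{-1}$.

Now $\xi$ conjugates one generator $\varphi$ to the other, as both move to the right. The entries of the table are pairwise nonconjugate, so the two pairs coincide and $\xi\in Z$. For the first two groups, what remains is the conjugacy class of $A$ in $O(3)$, which is given by its determinant and angle. For the third, if $\varphi$ is central there is one class by Step 2. Otherwise, conjugation by $\xi$ sends $\zeta\rho_0$ to $\xi^2\zeta\rho_0$, and $\Gamma$ determines $\zeta$ up to powers of $\varphi$. The classes therefore correspond to the elements of $Z$ modulo squares and powers of $\varphi$. There are $\nu$ of these.
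\end{proof}

\begin{exam}(Twisted and extremal chains)
The time symmetric closed Schwarzschild-de Sitter spacetimes of \cite{SW} are of type II in case (d), with $\beta=0$. The spacetimes of \cite{BH} have arbitrary $\beta$ and $A=1$. Theorem \ref{closed} shows that $\beta$ is also a free parameter on $\RR P^3\#\RR P^3$, where it measures the offset in $t$ between the two reflection axes. The extremal solution (e) likewise has spatially compact quotients of type II, on all four manifolds and for all $n$ and $\beta$. Their Cauchy surfaces cross degenerate horizons, so they are not of Kantowski-Sachs form, although they have no static region.
\end{exam}

\subsection{The open case}

For symmetric data on a noncompact manifold, $S=c\times S^2$ for a complete spacelike curve $c$. By (\ref{Dc}), the domain $D(S)$ depends only on the ranges of $u$ and $v$ on $c$, that is, on the two ends of $c$ in the Penrose diagram. It remains to decide which ends are compatible with completeness.

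\begin{thm}\label{open}
The maximal developments of complete, noncompact, locally spherically symmetric data modelled on $X$ are exactly the spacetimes $(D(c)\times S^2)/\Gamma$ such that
\begin{itemize}
\item $c$ is an inextendible spacelike curve in $Q$, not necessarily complete;
\item if $M<0$, $r$ does not tend to zero at either end of $c$;
\item $\Gamma$ is a group (\ref{finite}) preserving $c\times S^2$.
\end{itemize}
Two of them are isometric if and only if an element of $G$ carries one pair $(D(c),\Gamma)$ to the other.
\end{thm}

\begin{proof}
In a static block, $r$ is monotone along a spacelike curve and the line element satisfies
\begin{equation}\label{short}
ds\le |dr|/\sqrt f .
\end{equation}
So for $M<0$, an end at which $r\to0$ has finite length. Together with Theorems \ref{global} and \ref{groups}, this shows that the conditions are necessary. The last statement follows from (P2).

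For sufficiency, we replace the right end of $c$ by one of infinite length on which $u$ and $v$ have the same limits, rounding any corners. The left end is treated in the same way, or by applying $\rho$ if $(\rho,P)\in\Gamma$. For Nariai spacetime, a straight segment or ray in the coordinates (\ref{nariai}) will do.

Suppose that the end crosses infinitely many horizons. As $G^+$ has finitely many orbits on the horizons, two of the crossing points are related by an element of $G^+$. Repeating the arc between them periodically gives the new end.

Otherwise the end lies in one block. There $g_Q=|f|\,dU\,dV$, where $U$ and $V$ have the form $\pm t\pm r_*$ and $dr_*=dr/f$. In these coordinates the block is convex. Let $U_+,V_+\in(-\infty,\infty]$ be the limits of $U$ and $V$ along $c$. It suffices to find a spacelike tail of infinite length with these limits, since a distant point of it can be joined to $c$ by a straight spacelike segment.

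If both limits are finite, then $r_*$ tends to a finite end of its range; let $\varrho$ be the distance of $r_*$ from that end. One possibility is that $r\to\infty$ and $\Lambda\ne0$. Then $|f|$ is comparable to $\varrho^{-2}$, and a straight segment has infinite length. The other is that $r\to0$ and $M>0$. Then $|f|$ is comparable to $\varrho^{-1/2}$, and the curve $\varrho=(t-t_+)^4$, where $t_+$ is the limit of $t$, has infinite length.

If a limit is infinite, $r$ may tend to a root of $f$ or, for $\Lambda=0$, to infinity. When exactly one limit is infinite, or both are and the block is static, we have $|r_*|\to\infty$, so one of these must happen. In the first event $c$ would have an endpoint in $Q$, on a horizon or at a bifurcation point, which is excluded. In the second, $f\to1$. We then use $U=U_+-1/V$ if $U_+$ is finite, $V=V_+-1/U$ if $V_+$ is finite, and a curve of constant $t$ if neither is. Finally, if both limits are infinite and the block is nonstatic, we use a curve of constant $r$.
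\end{proof}

\section{The topology of complete initial data sets}\label{sec:top}

Theorem \ref{global} leaves one situation uncovered: a Kottler model with $\Lambda>0$ and a nonsymmetric slice on which $r$ is unbounded. We now show that there is no topological restriction at all in this case, other than noncompactness.

\begin{thm}\label{flexible}
Let $\Lambda>0$ and $M\in\RR$, and let $\Sigma$ be any noncompact 3-manifold. Then $\Sigma$ is a complete Cauchy surface of a globally hyperbolic spacetime which is locally isometric to Schwarzschild-de Sitter spacetime of mass $M$ and is future causally geodesically complete.
\end{thm}

\begin{proof}
We first immerse $\Sigma$ in $W=\RR\times\RR P^2$. For orientable $\Sigma$ this follows from Whitehead's immersion into $\RR^3$ \cite{Whitehead}. In general, by Phillips' theorem for open manifolds \cite{Phillips}, it suffices to find a map $k:\Sigma\to W$ with $k^*TW\cong T\Sigma$.

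Let $L$ be the orientation line bundle of $\Sigma$. The Stiefel-Whitney classes of a 3-manifold satisfy $w_2=w_1^2$; in the noncompact case this follows by doubling compact pieces. So $T\Sigma\otimes L$ has $w_1=w_2=0$. Since $\Sigma$ has the homotopy type of a complex of dimension at most two, $T\Sigma\otimes L$ is trivial, and $T\Sigma\cong L\oplus L\oplus L$. For the same reason, $L$ is the pullback of the tautological line bundle under a map to $\RR P^2$. As $TW$ is the sum of three copies of the tautological bundle, this map serves as $k$.

Next, set $y=1/r$ in an expanding cosmological region and identify antipodal points of the spheres. The metric becomes
\begin{equation}
g=\frac1{y^2}\Big(-\frac{dy^2}{F}+F\,dt^2+d\Omega^2\Big),\qquad F=\frac\Lambda3-y^2+2My^3,
\end{equation}
on $(0,y_0)\times W$, with $y$ decreasing to the future. Choose $y_0\le1$ such that $F\ge\Lambda/6$ there. Then, as quadratic forms,
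\begin{equation}\label{lower}
g\ge\frac{6}{\Lambda y^2}\,(\bar h-dy^2),\qquad \bar h=\frac\Lambda6\Big(\frac\Lambda6dt^2+d\Omega^2\Big).
\end{equation}
Use the immersion to pull $\bar h$ back to $\Sigma$ and $g$ back to $(0,y_0)\times\Sigma$.

Let $\delta(x)$ be the supremum of the radii, at most 1, for which the closed $\bar h$-ball about $x\in\Sigma$ is compact. This function is positive and continuous. Choose a smooth function $\eta$ on $\Sigma$ with
\begin{equation*}
0<\eta<\tfrac14\min(y_0,\delta),\qquad |d\eta|_{\bar h}\le\tfrac12 .
\end{equation*}
A locally finite sum of bump functions with sufficiently small coefficients will do. By (\ref{lower}), the graph $y=\eta(x)$ is spacelike, with induced metric $h\ge 9\bar h/(2\Lambda\eta^2)$.

This metric is complete. Indeed, let $x(s)$, $0\le s<l$, be a divergent curve parametrized by $\bar h$-length. If $l=\infty$, its $h$-length is infinite since $\eta<1$. If $l<\infty$, then $\eta(x(s))<\delta(x(s))\le l-s$, and again $\int ds/\eta=\infty$.

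By (\ref{lower}), causal curves satisfy $|dx|_{\bar h}\le|dy|$. Along a past directed one, $y-\eta$ therefore increases at least half as fast as $y$. So the graph is acausal, and its domain of dependence is a globally hyperbolic spacetime with the required local geometry.

To see that it is future complete, consider a point $(y,x)$ with $y\le\eta(x)$. A past directed causal curve from it moves an $\bar h$-distance at most $2\eta(x)<\delta(x)$ while $y\le\eta$. If inextendible, it must therefore reach the graph. Thus the whole region $y\le\eta$ is in the domain of dependence. A future inextendible causal curve from $(y,x)$ moves a distance at most $\eta(x)$, so $y\to0$ along it. For a geodesic this takes infinite affine parameter, by (\ref{radial}).
\end{proof}

\begin{exam}(Unrolled Schwarzschild-de Sitter)\label{unrolled}
Take $\Sigma=\RR\times(0,\pi)\times\RR\cong\RR^3$, immersed by the coordinates $(t,\theta,\phi)$ with $\phi$ no longer periodic, and let $M\ne0$. The spacetime of Theorem \ref{flexible} is simply connected and has a complete Cauchy surface. It carries three global Killing fields generating $\mathfrak{so}(3)$. For small $y$, its developing map identifies points whose values of $\phi$ differ by $2\pi$. By (P2), any isometric embedding in $X$ would be the developing map followed by an isometry, so there is no such embedding. Hence conditions (i)--(iii) cannot simply be dropped from Theorem \ref{global}. The same unrolling of a static slice gives incomplete symmetric data for $\Lambda\le0$ which do not embed, so completeness cannot be dropped either.
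\end{exam}

We can now give the full answer to the topological question.

\begin{thm}\label{topology}
The 3-manifolds which occur as complete Cauchy surfaces of spacetimes locally isometric to $X$ are the following.
\begin{itemize}
\item For $\Lambda\le0$ and $M<0$: none.
\item For $\Lambda\le0$ and $M>0$, and for Nariai spacetime: exactly $\RR\times S^2$, $\RR\times\RR P^2$, $\RR P^3-\{p\}$, $S^1\times S^2$, $S^1\tilde\times S^2$, $S^1\times\RR P^2$ and $\RR P^3\#\RR P^3$.
\item For $\Lambda>0$ and $M\ne0$: exactly the last four of these and all noncompact 3-manifolds.
\end{itemize}
\end{thm}

\begin{proof}
In the first case, Theorem \ref{global} would give a fiber of $S\to S^2$ which is a spacelike curve in $Q$ of infinite length in both directions. But $Q$ is a single static block, and by (\ref{short}) the length in the direction of decreasing $r$ is finite. In the other cases the restrictions follow from Theorems \ref{global}--\ref{closed}, and existence from Theorems \ref{closed}--\ref{flexible}.
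\end{proof}

The seven manifolds in the second case are those which carry the geometry $S^2\times\RR$ \cite{Scott}, and they are precisely the ones found in \cite{SW}. The first case is a positivity statement which needs no fall-off condition: for $\Lambda\le0$, the existence of a complete Cauchy surface forces $M\ge0$.

\section{Application of the classification to constant mean curvature slices}\label{sec:cmc}

Spatially compact spacetimes without constant mean curvature (CMC) Cauchy surfaces were first found by Bartnik, with matter \cite{Bartnik}. Vacuum examples with $\Lambda=0$ have been obtained by gluing \cite{CIP,LO}. Under the timelike convergence condition, any such spacetime is timelike geodesically incomplete, by the recent proof of Bartnik's splitting conjecture \cite{MO}. For $\Lambda>0$, the twisted Schwarzschild-de Sitter cosmologies of \cite{BH} all contain CMC Cauchy surfaces. So does any spatially compact, future timelike complete vacuum spacetime with a Cauchy surface of mean curvature at least $\sqrt{3\Lambda}$ \cite{GL}.

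We show that type VI of Table \ref{tab} behaves differently. The two dimensional part of the argument is elementary. The main task is to exclude slices which are not symmetric, since the usual uniqueness theorem for CMC slices is not available for $\Lambda>0$.

\begin{thm}\label{cmc}
A spacetime of types III--VI contains a compact spacelike CMC hypersurface if and only if it is not of type VI. In particular, each of $S^1\times S^2$, $S^1\tilde\times S^2$, $S^1\times\RR P^2$ and $\RR P^3\#\RR P^3$ is the Cauchy surface of a geodesically complete vacuum spacetime with $\Lambda>0$ which contains no such hypersurface.
\end{thm}

\begin{proof}
Scale so that $\Lambda=1$. In types III and IV, the curve $c$ in the proof of Theorem \ref{closed} is an orbit of a one parameter group of isometries. In type V, after conjugating $\rho$ to $\rho_0$, we can take for $c$ the geodesic $u-v=\pi/2$. In each case $(c\times S^2)/\Gamma$ has constant mean curvature.

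Now let $\Sigma'$ be any compact spacelike CMC hypersurface. Split its future unit normal as $N=N_Q+N_S$ along the two factors, and write $KY=\nabla_YN$. A Killing field $\xi$ moves $\Sigma'$ without changing its mean curvature, so its normal component satisfies the Jacobi equation
\begin{equation}\label{jacobi}
\Delta\, g(\xi,N)=\big(|K|^2+R_{ab}N^aN^b\big)\,g(\xi,N)=\big(|K|^2-1\big)\,g(\xi,N).
\end{equation}
Work locally, with $\omega\in S^2\subset\RR^3$. The normal components of the three rotational Killing fields form the vector $\vec J=\omega\times N_S$, and $|\vec J|=|N_S|$. For $Y$ tangent to $\Sigma'$,
\begin{equation*}
Y(\vec J)=Y_S\times N_S+\omega\times(KY)_S .
\end{equation*}
The first term is parallel to $\omega$ and the second is orthogonal to it. The first has length $|g(Y,\omega\times N_S)|$, and $\omega\times N_S$ is tangent to $\Sigma'$. Summing over an orthonormal frame $Y_i$ of $\Sigma'$ therefore gives $|\nabla\vec J|^2=|N_S|^2+\sum_i|(KY_i)_S|^2$. With (\ref{jacobi}),
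\begin{equation}\label{bochner}
\tfrac12\Delta|N_S|^2=\sum_i|(KY_i)_S|^2+|K|^2|N_S|^2 .
\end{equation}
Both sides are globally defined on $\Sigma'$, and the right side is nonnegative. By compactness, $|N_S|$ is constant and the right side vanishes.

If $N_S\ne0$, then $K=0$, and the Codazzi equation gives $R(Y,Y')N=0$ for all $Y$, $Y'$ tangent to $\Sigma'$. Take $Y=\omega\times N_S$ and $Y'=N_S+\kappa N_Q$, with $\kappa$ chosen to make $Y'$ orthogonal to $N$. Then $R(Y,Y')N$ is computed on the unit sphere and equals $\pm|N_S|^2\,Y\neq0$, a contradiction. Hence $N_S=0$.

It follows that a component of the preimage of $\Sigma'$ in $X$ is $c\times S^2$, where $c$ is a complete spacelike curve of constant geodesic curvature. Since $\Sigma'$ is compact, $c$ is preserved by $\varphi^k$ for some $k\ge1$. The group $G^+$ acts simply transitively on the oriented and time oriented orthonormal frames of $Q$. By the Frenet equations, the frames along $c$ form an orbit of a one parameter subgroup, and so $\varphi^k$ lies in this subgroup. An element of a one parameter subgroup of $G^+$ either is conjugate to some $\mathsf e_\theta$ or has a fixed point on the line. In type VI, $\varphi^k$ is $\mathsf z^{nk}\mathsf b_{k\ell}$ or $\mathsf z^{nk}\mathsf p^{\pm k}$, which has neither property. So $\Sigma'$ cannot exist in type VI.

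Finally, the spacetimes of type VI are quotients of the whole of Nariai spacetime, and are therefore geodesically complete.
\end{proof}

\begin{exam}(Explicit data with no CMC slice)
On $S^1\times S^2$, with $\Lambda=1$ and $\psi$ of period $2\pi$, take
\begin{equation}\label{explicit}
{\bf h}=d\psi^2+d\Omega^2,\qquad {\bf K}=\epsilon\cos\psi\,d\psi^2 .
\end{equation}
These are the data induced on $c\times S^2$ in Nariai spacetime by a unit speed curve $c$ of geodesic curvature $\epsilon\cos\psi$. Its frame $\Phi(\psi)\in G^+$ satisfies $\Phi^{-1}\Phi'=E+\epsilon\cos\psi\,B$ and $\Phi(0)=1$, and the identification is $\varphi=\Phi(2\pi)$. Here $E$ generates translation along a spacelike geodesic, so that $\exp(2\pi E)=\mathsf z$, and $B$ generates the boosts fixing $c(0)$. Writing $\Phi=\Psi\exp(\psi E)$, we find
\begin{equation*}
\Psi^{-1}\Psi'=\epsilon\cos\psi\,\big(\cos\psi\,B+\sin\psi\,[E,B]\big),\qquad \varphi=\mathsf z\exp\big(\pi\epsilon B+O(\epsilon^2)\big).
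\end{equation*}
The boost generators form an open cone in $\mathfrak{sl}(2,\RR)$. Hence for all sufficiently small $\epsilon\ne0$, $\varphi$ is conjugate to some $\mathsf z\mathsf b_\ell$, and the maximal development is of type VI. It is geodesically complete and has no compact CMC slice, although (\ref{explicit}) is arbitrarily close to the standard time symmetric Nariai data.
\end{exam}

\section{Conclusions}

When the Weyl tensor is nonzero, completeness of one Cauchy surface turns Birkhoff's theorem into a global statement in all but one situation. For $\Lambda\le0$, for compact slices and for symmetric data, the local symmetry orbits close up and the maximal development is a quotient of a domain in the maximal analytic extension. The seven topologies of \cite{SW} are then the only ones. The spacetimes on them are more numerous than the examples given there, and for compact or symmetric data Theorems \ref{closed} and \ref{open} list them all.

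The exception is that of a nonsymmetric slice approaching a spacelike $\scri$. Such a slice can be complete without wrapping around the spheres, and it can have any noncompact topology. Thus the topological freedom known for locally de Sitter spacetimes persists at nonzero mass for open universes, but not for closed ones.

\section*{Appendix}

We justify here the properties of the models used above. For Nariai spacetime, (P1) is evident from (\ref{nariai}) and (P3) holds by geodesic completeness. Local isometries of $Q$ extend because its isometry group is transitive on orthonormal frames.

For the Kottler models, $Q$ is obtained by attaching Eddington-Finkelstein or Kruskal charts to one another along blocks, and (P1) describes the resulting Penrose diagrams \cite{Walker,LR,KS2,SWproof}. In cases (a) and (f), $u$ and $v$ have the form $\pm t\pm r_*$. In cases (b) and (c), they are Kruskal coordinates and $Q$ is the set where $uv$ lies in an interval containing zero. In cases (d) and (e), the blocks tile a horizontal strip whose upper and lower boundaries are spacelike, and $Q$ is globally hyperbolic.

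To prove (P2), consider the curvature operator on bivectors. It has the eigenvalue $\Lambda/3+2M/r^3$ on the span of the area elements of $Q$ and $S^2$, and the eigenvalue $\Lambda/3-M/r^3$ on the four mixed bivectors. For Nariai spacetime the eigenvalues are $\Lambda$ and $0$. The only simple bivectors in the two dimensional eigenspace are the multiples of the two area elements, one timelike and one spacelike. So a local isometry preserves both foliations of $Q\times S^2$. It preserves $r$, as $r^{-2}$ is the Gaussian curvature of the spacelike leaves. Hence it is locally of the form $(\varphi,A)$ with $A\in O(3)$. The function $r$ is constant only for Nariai spacetime, and otherwise $g(\nabla r,\nabla r)=f$ determines $M$.

Near a point of a block, $\varphi$ preserves $\nabla r$, and so it sends $\partial_t$ to $\pm\partial_t$. It is therefore the restriction of an isometry $(t,r)\mapsto(\pm t+\beta,r)$ of one block onto another. Such a map extends to the adjacent Kruskal charts as a boost, possibly composed with reflections. In case (e) it extends to the adjacent Eddington-Finkelstein charts, with advanced and retarded coordinates interchanged for the lower sign. The charts form a chain without cycles, so the map extends, one chart at a time, to all of $Q$. This proves (P2).

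An element of $G^+$ which preserves a block is consequently some $\tau_\beta$. Only in cases (d) and (e) can $G^+$ move the blocks, and it then shifts the chain by whole periods. An element of $G\setminus G^+$ fixes a bifurcation point in cases (b)--(d), and acts as $t\mapsto\beta-t$ on some block in cases (e) and (f). It is therefore an involution. It follows that in cases (b)--(f) such elements invert every element of $G^+$, so that $G^+$ is abelian.

Finally we prove (P3). Along a causal geodesic with tangent of squared norm $-\varepsilon\le0$, energy ${\mathcal E}$ and angular momentum ${\mathcal L}$,
\begin{equation}\label{radial}
\dot r^2={\mathcal E}^2-{\mathcal V}(r),\qquad \ddot r=-\tfrac12{\mathcal V}'(r),\qquad {\mathcal V}=f\Big(\varepsilon+\frac{{\mathcal L}^2}{r^2}\Big).
\end{equation}
If $r$ is bounded away from zero, then $\dot r^2\le C(1+r^2)$. Hence $r$ is bounded on $[0,b)$ and extends smoothly to $b$, and the angular position converges. Within a block, the Eddington-Finkelstein coordinates $t\pm r_*$ have derivatives
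\begin{equation*}
\frac{{\mathcal E}\pm\dot r}{f}=\frac{\varepsilon+{\mathcal L}^2/r^2}{{\mathcal E}\mp\dot r}.
\end{equation*}
If $f(r(b))\neq0$ or ${\mathcal E}\ne0$, one of these is bounded near $b$, and the geodesic has an endpoint in the corresponding chart. If $f(r(b))={\mathcal E}=0$, then $\dot r(b)=0$ and there are two possibilities. If $\ddot r(b)\ne0$, the root is simple and $t$ is constant, so the geodesic reaches a bifurcation sphere. If $\ddot r(b)=0$, then $r$ is constant and the geodesic is a horizon generator, and these are complete in $X$. In all cases it extends beyond $b$.

\begin{thebibliography}{99}
\bibitem{Birkhoff} G. D. Birkhoff, \emph{Relativity and Modern Physics} (Harvard University Press, 1923).
\bibitem{Jebsen} J. T. Jebsen, Ark. Mat. Ast. Fys. {\bf 15}, no. 18, 1 (1921).
\bibitem{Eiesland} J. Eiesland, Trans. Amer. Math. Soc. {\bf 27}, 213 (1925).
\bibitem{SWproof} K. Schleich and D. M. Witt, ``A simple proof of Birkhoff's theorem for cosmological constant,'' J. Math. Phys. {\bf 51}, 112502 (2010), arXiv:0908.4110.
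\bibitem{SW} K. Schleich and D. M. Witt, ``What does Birkhoff's theorem really tell us?,'' arXiv:0910.5194.
\bibitem{Tuukkanen} T. A. Tuukkanen, ``A geometric definition and classification of spherically symmetric spacetimes with applications to Birkhoff's theorem,'' arXiv:2612.23700.
\bibitem{Mess} G. Mess, ``Lorentz spacetimes of constant curvature,'' Geom. Dedicata {\bf 126}, 3 (2007), arXiv:0706.1570.
\bibitem{Scannell} K. P. Scannell, ``Flat conformal structures and the classification of de Sitter manifolds,'' Comm. Anal. Geom. {\bf 7}, 325 (1999).
\bibitem{Barbot} T. Barbot, ``Globally hyperbolic flat space-times,'' J. Geom. Phys. {\bf 53}, 123 (2005).
\bibitem{CR} P. T. Chru\'sciel and A. D. Rendall, ``Strong cosmic censorship in vacuum space-times with compact, locally homogeneous Cauchy surfaces,'' Ann. Phys. {\bf 242}, 349 (1995), arXiv:gr-qc/9410040.
\bibitem{BH} R. Beig and J. M. Heinzle, ``CMC-slicings of Kottler-Schwarzschild-de Sitter cosmologies,'' Commun. Math. Phys. {\bf 260}, 673 (2005), arXiv:gr-qc/0501020.
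\bibitem{KS3} T. Kl\"osch and T. Strobl, ``Classical and quantum gravity in 1+1 dimensions, Part III: Solutions of arbitrary topology,'' Class. Quant. Grav. {\bf 14}, 1689 (1997).
\bibitem{AHJ} E. Alonso-Monsalve, D. Harlow and P. Jefferson, ``Phase space of Jackiw-Teitelboim gravity with positive cosmological constant,'' arXiv:2409.12943.
\bibitem{HM} J. Held and H. Maxfield, ``The Hilbert space of de Sitter JT: a case study for canonical methods in quantum gravity,'' arXiv:2410.14824.
\bibitem{MW} J. Morrow-Jones and D. M. Witt, ``Inflationary initial data for generic spatial topology,'' Phys. Rev. D {\bf 48}, 2516 (1993).
\bibitem{BHolst} I. Bengtsson and S. Holst, ``De Sitter space and spatial topology,'' Class. Quant. Grav. {\bf 16}, 3735 (1999), arXiv:gr-qc/9906040.
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, ``Global aspects of the Cauchy problem in general relativity,'' Commun. Math. Phys. {\bf 14}, 329 (1969).
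\bibitem{Ringstrom} H. Ringstr\"om, \emph{On the Topology and Future Stability of the Universe} (Oxford University Press, 2013).
\bibitem{Walker} M. Walker, ``Block diagrams and the extension of timelike two-surfaces,'' J. Math. Phys. {\bf 11}, 2280 (1970).
\bibitem{LR} K. Lake and R. C. Roeder, Phys. Rev. D {\bf 15}, 3513 (1977).
\bibitem{KS2} T. Kl\"osch and T. Strobl, ``Classical and quantum gravity in 1+1 dimensions, Part II: The universal coverings,'' Class. Quant. Grav. {\bf 13}, 2395 (1996), arXiv:gr-qc/9511081.
\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity} (Academic Press, 1983).
\bibitem{BILY} R. Budic, J. Isenberg, L. Lindblom and P. Yasskin, ``On the determination of Cauchy surfaces from intrinsic properties,'' Commun. Math. Phys. {\bf 61}, 87 (1978).
\bibitem{Whitehead} J. H. C. Whitehead, ``The immersion of an open 3-manifold in Euclidean 3-space,'' Proc. London Math. Soc. {\bf 11}, 81 (1961).
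\bibitem{Phillips} A. Phillips, ``Submersions of open manifolds,'' Topology {\bf 6}, 171 (1967).
\bibitem{Scott} P. Scott, ``The geometries of 3-manifolds,'' Bull. London Math. Soc. {\bf 15}, 401 (1983).
\bibitem{Bartnik} R. Bartnik, ``Remarks on cosmological spacetimes and constant mean curvature surfaces,'' Commun. Math. Phys. {\bf 117}, 615 (1988).
\bibitem{CIP} P. T. Chru\'sciel, J. Isenberg and D. Pollack, ``Initial data engineering,'' Commun. Math. Phys. {\bf 257}, 29 (2005).
\bibitem{LO} E. Ling and A. Ohanyan, ``Vacuum cosmological spacetimes without CMC Cauchy surfaces,'' arXiv:2407.21524.
\bibitem{MO} R. J. McCann and A. Ohanyan, ``Positive resolution of Bartnik's cosmological splitting conjecture,'' arXiv:2606.03873.
\bibitem{GL} G. J. Galloway and E. Ling, ``A CMC existence result for expanding cosmological spacetimes,'' arXiv:2410.16619.
\end{thebibliography}

\end{document}
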